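# The free Bochner–Krall problem in every order and in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich studied second-order operators in the averaged difference quotient $L_\mu$. He showed that polynomial eigenfunctions force $\mu$ to be free Meixner, and that $\mu$-orthogonal eigenfunctions force $\mu$ to be semicircular. We solve both problems without a bound on the order, in any number of non-commuting variables. The orthogonal polynomials of $\mu$ are eigenfunctions of a nonscalar operator of finite order, with eigenvalue depending only on the degree, if and only if $\mu$ has finitely many nonzero free cumulants. We determine all such operators and their orders. We also give necessary and sufficient conditions when orthogonality is not required.

## 1. Introduction

### Previous results

For a probability measure $\mu$ on $\mathbb R$ with finite moments, let
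$$L_\mu f(x)=\int\frac{f(x)-f(y)}{x-y}\,d\mu(y).$$
Anshelevich [1] proved a free version of Bochner's theorem (we use the numbering of the arXiv version).

* If a nonzero operator $pL_\mu^2+qL_\mu$ with polynomial coefficients has a polynomial eigenfunction of every degree, then $\mu$ is free Meixner [1, Theorem 2].
* If these eigenfunctions are orthogonal with respect to $\mu$, then $\mu$ is semicircular [1, Lemma 4].

For higher orders, [1, §4.1] proposes an algebraic equation for the Cauchy transform $G_\mu$ as a criterion for polynomial eigenfunctions, and does not treat orthogonality. That equation is necessary, but it is not sufficient (see §7).

For the ordinary derivative, the problem with orthogonality and arbitrary order is the Bochner–Krall problem [7], recently solved by Castillo and Shapiro [4]. Their theorem concerns differential operators and does not apply to $L_\mu$. I know of no previous classification for $L_\mu$ beyond order two or beyond one variable.

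### Definitions

Fix $d\ge1$. Let $\mathcal P=\mathbb C\langle x_1,\dots,x_d\rangle$, and let $\mathcal P_n$ consist of the polynomials of degree at most $n$, with $\mathcal P_{-1}=0$. For a word $v=i_1\cdots i_k$, write $|v|=k$ and $x_v=x_{i_1}\cdots x_{i_k}$. We use the same notation for other indexed families.

Let $\mu:\mathcal P\to\mathbb C$ be linear with $\mu[1]=1$. Apply $I\otimes\mu$ to the free difference quotients to obtain
$$L_i x_v=\sum_{v=v'iv''}\mu[x_{v''}]\,x_{v'}.$$
A **$\mu$-operator** is a finite sum
$$Tf=\sum_v (L_vf)\,p_v,\qquad p_v\in\mathcal P. \tag{1}$$
The coefficients stand on the side from which $L_i$ removes letters. They are unique by Lemma 1 below. The **order** of $T$ is the largest $|v|$ with $p_v\neq0$. For $d=1$, these are the operators $\sum p_kL_\mu^k$ of [1].

A **Bochner operator** is a nonscalar $\mu$-operator that has, for each word $v$, an eigenfunction in $x_v+\mathcal P_{|v|-1}$ whose eigenvalue $\lambda_{|v|}$ depends only on $|v|$. For $d=1$, this just means an eigenfunction of every degree. For $d\ge2$, dependence on the degree alone is the convention of Krall and Sheffer [8].

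The functional $\mu$ is **quasi-definite** if the form $(g,f)\mapsto\mu[gf]$ is nondegenerate on every $\mathcal P_n$. Examples are measures on $\mathbb R$ with infinite support and faithful states on $\mathcal P$. In this case $\mathcal P_n=\mathcal P_{n-1}\oplus\mathcal H_n$, where
$$\mathcal H_n=\{f\in\mathcal P_n:\ \mu[gf]=0\text{ for all }g\in\mathcal P_{n-1}\}$$
is the space of orthogonal polynomials of degree $n$. Let $\pi_n$ be the projection of $\mathcal P=\bigoplus_k\mathcal H_k$ onto $\mathcal H_n$. A **Krall operator** is a nonscalar $\mu$-operator of the form $\sum_k\lambda_k\pi_k$. Every Krall operator is a Bochner operator.

Finally, let $\kappa_v$ be the joint free cumulants of $\mu$. In non-commuting variables $w_1,\dots,w_d$, put
$$u=1+\sum_{|v|\ge1}\kappa_vw_v .$$
For $d=1$, we have $u=1+wR_\mu(w)$ and $G_\mu(u/w)=w$.

### New results

**Theorem A.** *Let $d\ge1$ and let $\mu$ be quasi-definite. A Krall operator exists if and only if $\mu$ has only finitely many nonzero free cumulants.*

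*In that case put $m=\deg u\ge2$. The Krall operators are exactly the operators $\sum_k\lambda_k\pi_k$ with $(\lambda_k)$ eventually constant but not constant. If $n$ is the last index with $\lambda_n\ne\lambda_{n+1}$, the order is*
$$m+n(m-1).$$
*Up to a nonzero factor and an additive constant, the only Krall operator of the minimal order $m$ is*
$$f\longmapsto\sum_{1\le|v|\le m}\kappa_vL_vf-\sum_i(L_if)x_i=\mu[f]-f. \tag{2}$$

The next two theorems hold for every unital functional $\mu$.

**Theorem B.** *Let $d=1$. A Bochner operator exists if and only if $u$ is algebraic and the irreducible polynomial $\Phi\in\mathbb C[w,y]$ with $\Phi(w,u)=0$ satisfies*
$$\deg\Phi(0,y)=\deg_y\Phi\qquad\text{and}\qquad\Phi(0,0)\ne0. \tag{3}$$
*The minimal order then lies between $\deg\Phi$ and $\deg\Phi+2\deg_y\Phi-2$, where $\deg\Phi$ is the total degree.*

**Theorem C.** *Let $d\ge2$. A Bochner operator exists if and only if $ur$ is a polynomial for some nonzero polynomial $r\in\mathbb C\langle w_1,\dots,w_d\rangle$.*

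For $d=1$ and order two, Theorem B gives $\deg\Phi\le2$, which is the free Meixner equation of [1]. Theorem A gives $m=2$, which is the semicircle law. In contrast with the classical case, where the order must be even [7], every integer $m\geq 2$ is the minimal order of a Krall operator for some probability measure (§7).

The main content of Theorem A is the necessity of the cumulant condition. For $d=1$ we prove it by a valuation argument. For $d\ge2$ it rests, like Theorem C, on a Gauss lemma for non-commutative power series.

## 2. Symbols

Put
$$A=\mathbb C\langle w_1,\dots,w_d\rangle\subset S=\mathbb C\langle\langle w_1,\dots,w_d\rangle\rangle.$$
Both rings are domains. Write $f\equiv g$ if $f-g\in A$. Let $\varepsilon(f)$ be the constant term of $f$, and define $D_i$ by $f=\varepsilon(f)+\sum_iw_iD_if$. Then
$$D_i(fg)=(D_if)g+\varepsilon(f)D_ig. \tag{4}$$
Put $R_i=D_iu$.

We work with series in the $w_i$ with coefficients in $\mathcal P$, where the $x$'s commute with the $w$'s. Linear maps on $\mathcal P$ act coefficientwise. Set
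$$Y=\sum_ix_iw_i,\qquad E=(u-Y)^{-1}=\sum_vE_v(x)\,w_v .$$
The $E_v$ are the free Appell polynomials of [2]. Give the monomial $x_{v'}w_v$ the *weight* $|v|-|v'|$. All terms of $E$ have nonnegative weight, and the part of weight zero is $\sum_kY^k=\sum_vx_vw_v$. Hence $E_v\in x_v+\mathcal P_{|v|-1}$, and the $E_v$ form a basis of $\mathcal P$.

We need the known identities
$$\mu[E]=1,\qquad L_iE=Ew_i. \tag{5}$$
To prove them, let $M(\xi)=\sum_v\mu[x_v]\xi_v$. The moment–cumulant relation [9, Lecture 16] says that $M(\xi)=u(w)$ under the invertible substitution $w_i=\xi_iM(\xi)$. Thus $u-Y=(1-\sum x_i\xi_i)M$, and $E=M^{-1}Z$ with $Z=\sum_vx_v\xi_v$. By definition, $\mu[Z]=M$ and $L_iZ=Z\xi_iM$. This gives (5).

For any linear operator $T$ on $\mathcal P$, define its *generating series* $K$ and its *symbol* $F$ by
$$K=TE=\sum_vx_vK_v,\qquad F=(u-Y)K=\sum_vx_vF_v\qquad(K_v,F_v\in S).$$
Then
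$$F_\emptyset=uK_\emptyset,\qquad F_{iv}=uK_{iv}-w_iK_v. \tag{6}$$

**Lemma 1.** *$T$ is a $\mu$-operator if and only if $F$ is a polynomial in the $x$'s and $w$'s. In that case $F=\sum_vp_v(x)w_v$, with $p_v$ as in (1).*

*Proof.* By (5), the operator (1) sends $E$ to $E\sum_vp_vw_v$. An operator is determined by its action on $E$, because the $E_v$ form a basis. ∎

**Lemma 2.** *The eigenvalues $\lambda_k$ of a Bochner operator $T$ are eventually constant. Subtract this constant from $T$, and let $n$ be the last index with $\lambda_n\neq0$. Then:*

1. *All terms of $K$ have nonnegative weight, and the part of weight zero is $\sum_{k\le n}\lambda_kY^k$.*
2. *$K_v=0$ for $|v|>n$. For $|v|=n$, $K_v$ is a polynomial with lowest term $\lambda_nw_v$.*
3. *$uK_\emptyset\equiv0$, and $uK_{iv}\equiv w_iK_v$ for all $i$ and $v$.*

*Proof.* We have $TE_v\in\lambda_{|v|}x_v+\mathcal P_{|v|-1}$. So $K$ has only nonnegative weights, and its part of weight zero is $\sum_k\lambda_kY^k$. The part of weight zero of the polynomial $F$ is therefore $\lambda_0+\sum_{k\ge1}(\lambda_k-\lambda_{k-1})Y^k$. Hence $\lambda_k$ is eventually constant.

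After the subtraction, $n$ exists because $T$ is diagonalizable and nonscalar. The range of $T$ is spanned by the eigenfunctions with nonzero eigenvalue, so it lies in $\mathcal P_n$. Thus $K_v=0$ for $|v|>n$. Part 3 follows from (6). For $|v|=n$ it gives $w_iK_v\equiv0$, which together with part 1 completes part 2. ∎

We always normalize Bochner operators in this way. Doing so does not change the order.

## 3. Proof of Theorem B

Here $d=1$, and we use the variable $y=xw$.

**Necessity.** Let $T$ be a Bochner operator. By Lemma 2, $K=\widetilde K(w,xw)$, where $\widetilde K\in\mathbb C[[w]][y]$ has degree $n$ in $y$ and $\widetilde K(0,y)=\sum_k\lambda_ky^k$. Hence $F=\Psi(w,xw)$ with
$$\Psi=(u-y)\widetilde K\in\mathbb C[w,y].$$
The order of $T$ is the total degree of $\Psi$. Since $\Psi\neq0$ and $\Psi(w,u)=0$, the series $u$ is algebraic, and $\Psi=\Phi H$ for some $H\in\mathbb C[w,y]$. In particular, the order is at least $\deg\Phi$.

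Put $N=\deg_y\Phi$. The polynomial
$$\Phi(0,y)H(0,y)=(1-y)\sum_{k\le n}\lambda_ky^k \tag{7}$$
has degree $n+1=\deg_y\Psi=N+\deg_yH$. Therefore $\deg\Phi(0,y)=N$.

For the second condition, we claim that the coefficient of each power of $w$ in $H(w,xw)$ lies in the range of $T$. Write $\Phi=\sum_k\phi_k(w)y^k$. Since $\Phi(w,u)=0$,
$$\frac{\Phi(w,y)}{u-y}=-\sum_{j=0}^{N-1}u^jc_j(w,y),\qquad c_j=\sum_{k>j}\phi_k(w)y^{k-1-j}. \tag{8}$$
Let $\tau$ be any linear functional on $\mathbb C[x]$ that vanishes on the range of $T$. Then
$$0=-\tau[K]=\sum_{j=0}^{N-1}u^j\,\tau\big[(c_jH)(w,xw)\big].$$
The factors multiplying the $u^j$ are polynomials in $w$, and $1,u,\dots,u^{N-1}$ are linearly independent over $\mathbb C(w)$. So all these factors vanish. Since $c_{N-1}=\phi_N(w)\ne0$, we get $\tau[H(w,xw)]=0$. This proves the claim.

Let $\ell$ be the least index with $\lambda_\ell\ne0$. The range of $T$ is spanned by polynomials of distinct degrees, all at least $\ell$. So each of its nonzero elements has degree at least $\ell$.

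Let $e$ be the order of vanishing of $H(0,y)$ at $y=0$. The coefficient of $w^e$ in $H(w,xw)$ has degree exactly $e$ in $x$, so $e\ge\ell$ by the claim. But (7) vanishes at $y=0$ to order exactly $\ell$. Hence $\Phi(0,0)\ne0$.

**Sufficiency.** Assume (3), and put $\nu=\deg_y\Phi-1$. Since $u(0)=1$, the quotient $\varphi(y)=\Phi(0,y)/(1-y)$ is a polynomial. It has degree $\nu$ and nonzero constant term.

For $h=\sum_{j=0}^{2\nu}h_jy^j$, let $\ell_k(h)$ be the coefficient of $y^k$ in $\varphi h$, where $0\le k\le3\nu$. These linear forms in $h$ have the following properties.

* For $k\le2\nu$, the largest $j$ such that $h_j$ occurs in $\ell_k$ is $k$.
* For $k\ge\nu$, the smallest such $j$ is $k-\nu$.
* Consequently, for $k<\nu$ and $k'>2\nu$, the forms $\ell_k$ and $\ell_{k'}$ involve disjoint sets of variables.

So the forms are nonzero and pairwise distinct. Choose $h$ so that their values are nonzero and pairwise distinct.

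Let $T$ be the $\mu$-operator with symbol $\Phi(w,xw)h(xw)$. Its order is at most $\deg\Phi+2\nu$. By (8), its generating series is $\widetilde K(w,xw)$, where $\widetilde K=\Phi h/(u-y)$ is a polynomial of degree $3\nu$ in $y$ and $\widetilde K(0,y)=\varphi h$.

Thus $T$ has range in $\mathcal P_{3\nu}$, and its restriction $T_0$ to $\mathcal P_{3\nu}$ is triangular with diagonal entries $\ell_k(h)$. These entries are distinct, so there are eigenfunctions of degrees $0,\dots,3\nu$. They are nonzero, so $T_0$ is invertible. For $k>3\nu$, the polynomial $x^k-T_0^{-1}Tx^k$ is an eigenfunction of degree $k$ with eigenvalue $0$. Hence $T$ is a Bochner operator. ∎

## 4. A Gauss lemma for non-commutative series

The first lemma uses the elementary division method for free algebras (compare Cohn [6]). The proof of the second is modelled on the classical proof of Fatou's lemma on rational power series.

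**Lemma 3.** *Let $\mathbf k$ be a field, $B=\mathbf k\langle w_1,\dots,w_d\rangle$, and $f\in\mathbf k\langle\langle w_1,\dots,w_d\rangle\rangle$. Suppose that*
$$I_f=\{p\in B: fp\in B\}$$
*is nonzero. Then $I_f=rB$ for some $r$ with $\varepsilon(r)=1$. Moreover, $r^{-1}$ belongs to the smallest left $B$-module of series that contains $1$ and $f$ and is stable under all $D_i$.*

*Proof.* We first prove the following statement.

$(*)$ Let $J\neq0$ be a left ideal of $B$ such that all $D_ia\in J$ whenever $a\in J$ and $\varepsilon(a)=0$. Then $J=Be$ with $\varepsilon(e)=1$.

Choose $e\in J\setminus\{0\}$ of least degree. If $\varepsilon(e)=0$, some $D_ie$ is a nonzero element of $J$ of smaller degree. So we may assume $\varepsilon(e)=1$. For nonzero $a\in J$, write $a-\varepsilon(a)e=\sum_iw_ia_i$. The $a_i$ lie in $J$ and have degree less than $\deg a$. Induction on the degree gives $a\in Be$, proving $(*)$.

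Now $I_f$ is a right ideal. If $\sum_ip_iw_i\in I_f$, then $\sum_i(fp_i)w_i$ is a polynomial, so each $p_i\in I_f$. The mirror image of $(*)$ gives $I_f=rB$ with $\varepsilon(r)=1$.

By (4), for $a\in B$,
$$D_i(ar^{-1})=\big(D_ia-\varepsilon(a)D_ir\big)r^{-1}. \tag{9}$$
So $Br^{-1}$ is stable under the $D_i$, and it contains $1$ and $f$. The module in the statement is therefore $Jr^{-1}$, for a left ideal $J$ containing $r$ and $fr$.

By (9), $J$ satisfies the hypothesis of $(*)$, so $J=Be$. Write $r=r'e$ and $fr=q'e$ with $r',q'\in B$. Then $fr'=q'$, so $r'\in rB$. Comparing degrees gives $e=1$. Thus $r^{-1}\in Jr^{-1}$. ∎

For a complex vector space $V$, let $V(t)$ be the algebraic tensor product $V\otimes\mathbb C(t)$. An element of $S(t)$ is thus $g(t)/\delta(t)$, with $g\in S[t]$ and one common denominator $\delta\in\mathbb C[t]$. It is *regular* at $t_0$ if one can take $\delta(t_0)\ne0$.

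**Lemma 4 (Gauss lemma).** *Let $f\in S(t)$ be regular at $t_1$, and let $p\in A(t)$ be regular at $t_2$.*

1. *If $fp\in A(t)$, then $f(t_1)p(t_2)\in A$.*
2. *If $pf\in A(t)$, then $p(t_2)f(t_1)\in A$.*

*Proof.* Part 2 follows from part 1 by reversing words. For part 1, assume $p\neq0$ and apply Lemma 3 with $\mathbf k=\mathbb C(t)$, so that $B=A(t)$. We obtain $r\in A(t)$ with
$$\varepsilon(r)=1,\qquad fr\in A(t),\qquad r^{-1}p\in A(t).$$
The left $A(t)$-module $S(t)$ contains $1$ and $f$ and is stable under the $D_i$. Hence $r^{-1}\in S(t)$.

Clear denominators and divide out linear factors in $t$. This gives $r=\alpha c$ and $r^{-1}=\beta g$, where $\alpha,\beta\in\mathbb C(t)^\times$ and $c,g\in S[t]$ vanish at no point of $\mathbb C$.

Then $cg=(\alpha\beta)^{-1}$ is a scalar polynomial in $t$. It has no zeros, because $S$ is a domain, so it is constant. Degrees in $t$ add under multiplication, so $c$ is independent of $t$. Therefore $r=c/\varepsilon(c)$ is independent of $t$, and
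$$f(t_1)p(t_2)=\big(f(t_1)r\big)\big(r^{-1}p(t_2)\big)\in A.\qquad∎$$

The next lemma plays the role that integral closedness of $\mathbb C[w]$ plays in one variable.

**Lemma 5.** *Let $R\in S$, and suppose that $Rr\in A$ for some nonzero $r\in A$. Let $D$ be one of the $D_j$, and put $Xf=Df+Rf$. Suppose that a finite-dimensional subspace $W\subset S$ satisfies*
$$1\in W,\qquad XW\subset W+A .$$
*Then $R\in A$.*

*Proof.* By Lemma 3 we may assume $\varepsilon(r)=1$. For large $k$, the finite-dimensional space $V=\{ar^{-1}:a\in A,\ \deg a\le k\}$ contains $R$, and it is $D$-stable by (9). Choose a linear map $\Lambda:W\to W$ with $(X-\Lambda)W\subset A$. With an indeterminate $s$, define
$$\rho=(1-sD)^{-1}R\in V(s),\qquad t=\frac{s}{1+s\,\varepsilon(\rho)}\in\mathbb C(s),\qquad g=(1-t\Lambda)^{-1}1\in W(s).$$
All three are regular at $s=0$, and $g(0)=1$.

By (4), $(1-sD)(\rho g)=Rg-s\,\varepsilon(\rho)Dg$. Since $s(1-t\,\varepsilon(\rho))=t$, it follows that
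$$(1-sD)\big((1-t\rho)g\big)=g-tRg-tDg=1-t(X-\Lambda)g\in A(s).$$
The operator $1-sD$ is bijective on $A(s)$, because $D$ is locally nilpotent on $A$. It is injective on $S(s)$, as one sees by clearing denominators and considering the lowest power of $s$. Therefore $(1-t\rho)g\in A(s)$.

Now factor
$$(1-t\rho)g=\big((1-t\rho)r\big)\cdot\big(r^{-1}g\big).$$
The first factor lies in $A(s)$ and the second in $S(s)$. Choose $s_1\in\mathbb C$ where $\rho$ and $t$ are regular and $t(s_1)\ne0$. Apply Lemma 4(2), evaluating the first factor at $s_1$ and the second at $0$. This gives $1-t(s_1)\rho(s_1)\in A$. Hence $\rho(s_1)\in A$, and $R=(1-s_1D)\rho(s_1)\in A$. ∎

## 5. Proof of Theorem C

Let $d\ge2$ and let $T$ be a Bochner operator. We show that every $K_v$ is a polynomial, by downward induction on $|v|$. For $|v|\ge n$ this is Lemma 2.

Suppose that $K_{iv}\in A$ for all $i$. Applying $D_j$ to $uK_{iv}\equiv w_iK_v$ and using (4) gives
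$$R_jK_{iv}\equiv\delta_{ij}K_v .$$
Consequently
$$(R_1+tR_2)(K_{2v}-tK_{1v})=R_1K_{2v}+t\,(R_2K_{2v}-R_1K_{1v})-t^2R_2K_{1v}\in A[t].$$
Lemma 4(1), with $t_1=0$ and $t_2=1$, gives $R_1(K_{2v}-K_{1v})\in A$. Hence $K_v\equiv R_1K_{1v}\equiv R_1K_{2v}\equiv0$, which completes the induction.

Lemma 2(3) now shows that $uK_v\in A$ for every $v$. For $|v|=n$, the polynomial $r=K_v$ is nonzero, as required.

Conversely, suppose that $ur\in A$ with $0\ne r\in A$. By Lemma 3 we may assume $\varepsilon(r)=1$. Define
$$Tf=\mu[r(L_1,\dots,L_d)f]\cdot1 .$$
By (5), $K=r$. The symbol $ur-Yr$ is a polynomial, so $T$ is a $\mu$-operator. We have $T1=1$ and $T(x_v-Tx_v)=0$ for $|v|\ge1$. Thus $T$ is a Bochner operator. ∎

## 6. Proof of Theorem A

### The generating series of a diagonal operator

For $P\in\mathcal P$, put $\widehat P=\mu[PE]\in S$. Multiply $(u-Y)E=1$ on the left by $P$ and apply $\mu$. This gives
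$$u\widehat P-\sum_iw_i\widehat{Px_i}=\mu[P]. \tag{10}$$
With $X_jf=D_jf+R_jf$, we obtain from (4) and (5)
$$\widehat1=1,\qquad\widehat{Px_j}=X_j\widehat P. \tag{11}$$

Let $\mu$ be quasi-definite, and consider any linear operator
$$T=\sum_{k\le n}\lambda_k\pi_k,\qquad\lambda_n\ne0. \tag{12}$$
By Lemma 2, every Krall operator has this form after normalization.

For each $v$ there is a unique $B_v\in\mathcal P_n$ such that the coefficient of $x_v$ in $Tf$ equals $\mu[B_vf]$ for all $f$. Indeed, nondegeneracy gives this identity on $\mathcal P_n$, and both sides vanish on $\mathcal H_k$ for $k>n$. Thus
$$K_v=\widehat{B_v}. \tag{13}$$

For $|v|=|v'|=n$, we have $\mu[B_v\mathcal P_{n-1}]=0$ and $\mu[B_vx_{v'}]=\lambda_n\delta_{vv'}$. The second relation shows that these $B_v$ are linearly independent. The first, with nondegeneracy on $\mathcal P_{n-1}$, shows that their span meets $\mathcal P_{n-1}$ trivially. Hence
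$$\mathcal P_n=\mathcal P_{n-1}\oplus\operatorname{span}\{B_v:|v|=n\}. \tag{14}$$

### Necessity

Suppose that (12) is a $\mu$-operator. We must show that $u\in A$. If $n=0$, then $K=\lambda_0\mu[E]=\lambda_0$, and $uK_\emptyset\equiv0$ gives the result. So assume $n\ge1$.

**The case $d\ge2$.** By Theorem C, $ur\in A$ for some nonzero $r\in A$. Hence $R_jr=D_j(ur)-D_jr\in A$ for every $j$.

Let $W=\{\widehat P:P\in\mathcal P_{n-1}\}$, a finite-dimensional space containing $1$. By Lemma 2(2), (13) and (14), we have $\widehat P\in W+A$ for all $P\in\mathcal P_n$. Thus $X_jW\subset W+A$ by (11). Lemma 5 gives $R_j\in A$ for every $j$. Therefore $u=1+\sum_jw_jR_j\in A$.

**The case $d=1$.** Index words by their length, and put $z=u/w\in\mathbb C((w))$. Equation (10) reads
$$\widehat{Px}=z\widehat P-w^{-1}\mu[P].$$
By induction, $\widehat P=P^\sharp(z)$ for a polynomial $P^\sharp$ with coefficients in $\mathbb C[w^{-1}]$, having the same degree and leading coefficient as $P$.

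By (14), $\deg B_n=n$. Write $B_{n-1}=\alpha B_n+C$ with $\alpha\in\mathbb C$ and $\deg C\le n-1$. By Lemma 2, $a:=K_n$ is a polynomial in $w$ of degree at least $n$, and $b:=zK_n-K_{n-1}$ lies in $w^{-1}\mathbb C[w]$. So $z$ satisfies two equations over $\mathbb C(w)$:
$$B_n^\sharp(z)=a,\qquad az-C^\sharp(z)=b+\alpha a. \tag{15}$$
The first shows that $z$ is integral over $\mathbb C[w,w^{-1}]$.

Extend the non-archimedean absolute value $|f|=2^{\deg f}$ from $\mathbb C(w)$ to an algebraic closure. All coefficients of $B_n^\sharp$ and $C^\sharp$ have absolute value at most $1$. The leading coefficient of $B_n^\sharp$ has absolute value $1$, while $|a|>1$. By the first equation in (15), every conjugate $\zeta$ of $z$ over $\mathbb C(w)$ therefore satisfies
$$|\zeta|=\theta:=|a|^{1/n}>1.$$
If there were two distinct conjugates $\zeta_1,\zeta_2$, the second equation would give
$$\theta^n=|a|=\left|\frac{C^\sharp(\zeta_1)-C^\sharp(\zeta_2)}{\zeta_1-\zeta_2}\right|\le\theta^{\,n-2},$$
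which is impossible. Hence $z\in\mathbb C(w)$.

The ring $\mathbb C[w,w^{-1}]$ is integrally closed, so $z$ is a Laurent polynomial. The power series $u=wz$ is therefore a polynomial.

### Sufficiency and the order

Suppose that $u$ is a polynomial of degree $m$. Nondegeneracy on $\mathcal P_1$ means that the covariance matrix $(\kappa_{ij})$ is invertible, so $m\ge2$.

By (11), each $\widehat P$ is a polynomial of degree at most $(m-1)\deg P$. By (13), every operator (12) has polynomial $K$, and hence polynomial symbol. So it is a Krall operator, and it remains one after a scalar is added.

Choose $j$ with $\deg R_j=m-1$. Since $A$ is a domain, $\widehat{x_j^n}=X_j^n1$ has degree exactly $n(m-1)$. By (13) and (14),
$$\max_v\deg K_v=n(m-1).$$
Since $m\ge2$, (6) gives $\max_v\deg F_v=m+n(m-1)$. By Lemma 1, this is the order.

Finally, $\pi_0f=\mu[f]$ has $K=1$ and symbol $u-Y$. This is identity (2). ∎

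## 7. Consequences and examples

**Every minimal order occurs.** Bercovici and Voiculescu [3] showed that, for each $m\ge3$ and all sufficiently small real $\eta$, some compactly supported probability measure has $u=1+w^2+\eta w^m$. Chistyakov and Götze [5, Theorem 2.2] determined which finite sequences are the free cumulants of a probability measure.

Such a measure has $\deg_y\Phi=1$ and positive variance, so it has infinite support by (16) below. For $\eta\ne0$, Theorem A shows that its minimal Krall order is $m$. Free products of these measures give examples for every $d$.

For $m=3$, the measure exists exactly when $|\eta|\le1/(3\sqrt3)$; see [5], where this bound is credited to Lehner. Its orthogonal polynomials satisfy
$$\eta L_\mu^3P_k+L_\mu^2P_k-xL_\mu P_k=-P_k\qquad(k\ge1).$$

**Algebraicity is not sufficient.** The criterion proposed in [1, §4.1] is $\sum_kp_k(z)G_\mu(z)^k=\sum_ka_k$, where $a_k$ is the coefficient of $x^k$ in $p_k$.

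The Fuss–Catalan law, with moments $1,1,3,12,\dots$, satisfies $zG_\mu-z^2G_\mu^3=1$. So $T=xL_\mu-x^2L_\mu^3$ meets this criterion. However,
$$T1=0,\qquad Tx=x,\qquad Tx^2=x^2+x,$$
so $T$ has no quadratic eigenfunction. Here $\Phi=wy^2-y+1$ violates the first condition in (3). By Theorem B, this law has no Bochner operator of any order.

**Finitely supported measures.** Suppose that $\mu$ is supported on exactly $N\ge2$ points. Write $G_\mu=Q/P$, with $P,Q$ monic and coprime of degrees $N,N-1$. The polynomial $wP(z)-Q(z)$ is irreducible, so
$$\Phi=w^NP(y/w)-w^{N-1}Q(y/w),\qquad\Phi(0,y)=y^{N-1}(y-1). \tag{16}$$
The second condition in (3) fails, and no Bochner operator exists.

For $t>1$, the free convolution power $\mu^{\boxplus t}$ is a probability measure with cumulants $t\kappa_k$ [9, Lecture 14]. Its polynomial is $\Phi(w,1+(y-1)/t)$, whose roots at $w=0$ are $1$ and $1-t$. This polynomial satisfies (3). Letting $t\downarrow1$, we conclude that *the measures admitting a Bochner operator are weakly dense among all probability measures on $\mathbb R$*.

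**Free Meixner laws.** The normalized free Meixner law with parameters $b\in\mathbb R$ and $c\ge-1$ has
$$\Phi=c(y-1)^2+(bw-1)(y-1)+w^2,\qquad\Phi(0,y)=(1-y)(1+c-cy).$$
For $c=0$, this polynomial is linear in $y$ with coprime coefficients. For $c\ne0$, its discriminant $(bw-1)^2-4cw^2$ is not a square. So it is irreducible in both cases.

By Theorem B, a Bochner operator exists exactly when $c>-1$. Thus the laws with $c=-\tfrac12$ and $b\ne0$, which [1, Proposition 3] excludes in order two, do occur in higher order. The two-point case $c=-1$ must be removed from that proposition.

**Free families.** *If $x_1,\dots,x_d$ are freely independent and $d\ge2$, a Bochner operator exists if and only if all their $R$-transforms are rational and at most one is not a polynomial.*

Indeed, mixed cumulants vanish, so $R_j=R_j(w_j)$ is the $R$-transform of $x_j$. Sufficiency is immediate from Theorem C.

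Conversely, suppose that $r,ur\in A$ with $\varepsilon(r)=1$. Then $R_jr\in A$. Setting the other variables to zero shows that $R_j$ is rational; let $r_j(w_j)$ be its reduced denominator. Bézout's identity gives $r_j^{-1}\in\mathbb C[w_j]R_j+\mathbb C[w_j]$, so $r\in r_jA$. If $r_j$ is not constant, every word of top degree in $r$ begins with $w_j$. This can happen for at most one $j$.

## References

1. M. Anshelevich, *Bochner–Pearson-type characterization of the free Meixner class*, Adv. in Appl. Math. 46 (2011), 25–45; arXiv:0909.1097.
2. M. Anshelevich, *Appell polynomials and their relatives*, Int. Math. Res. Not. 2004, no. 65, 3469–3531.
3. H. Bercovici and D. Voiculescu, *Superconvergence to the central limit and failure of the Cramér theorem for free random variables*, Probab. Theory Related Fields 103 (1995), 215–222.
4. K. Castillo and B. Shapiro, *The solution of the Bochner–Krall problem*, arXiv:2611.11742.
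5. G. P. Chistyakov and F. Götze, *Characterization problems for linear forms with free summands*, arXiv:1110.1527.
6. P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
7. H. L. Krall, *Certain differential equations for Tchebycheff polynomials*, Duke Math. J. 4 (1938), 705–718.
8. H. L. Krall and I. M. Sheffer, *Orthogonal polynomials in two variables*, Ann. Mat. Pura Appl. (4) 76 (1967), 325–376.
9. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
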